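\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{pbm}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Alive}{\mathsf{Alive}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\SP}{\mathsf{S}}
\newcommand{\Trunc}{\mathsf{Trunc}}
\newcommand{\cred}{\mathsf{cr}}
\newcommand{\op}{\mathit{op}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\tick}{\mathsf{tick}}
\tikzset{one/.style={draw,circle,minimum size=7mm,inner sep=1pt},
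         two/.style={draw,rectangle,minimum size=6.5mm,inner sep=2pt}}

\begin{document}

\title[Subgame Perfect Equilibria in Energy Games]
{On the Constraint Problem for Subgame Perfect Equilibria in Energy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{turn-based multiplayer games, energy objectives, subgame
perfect equilibrium, rational verification, analytical hierarchy}

\begin{abstract}
We consider multiplayer games on finite graphs where each player wants
his own energy level to remain nonnegative. It is undecidable whether
such a game has an equilibrium with prescribed winners. Brice, Raskin
and van den Bogaard proved that this problem is recursively enumerable
for Nash equilibria, and left the question open for subgame perfect
equilibria. We answer it negatively: the problem is
$\Sigma^1_1$-complete, already with two players and rewards in
$\{-1,0,1\}$. For each number of players and each constraint on the
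winners, we show that it is either decidable or $\Sigma^1_1$-complete,
and we determine which. Every energy game has a computable subgame
perfect equilibrium, but a prescribed set of winners may require
strategies that are not hyperarithmetical. In contrast, we prove that
the two-player problem is decidable for Nash equilibria.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{General framework}
A system made of several components, each with its own purpose, can be
modeled by a multiplayer game on a graph. When the components store and
spend a resource, \emph{energy objectives}~\cite{CAHS03,BFLMS08} are
appropriate. Each move changes the stock of each player, and a player
loses if his stock ever becomes negative. The usual model of rational
behavior in sequential games is the \emph{subgame perfect equilibrium}
(SPE), a strategy profile from which no player gains by deviating,
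whatever has happened before.

A game may have many equilibria, with different winners. To verify a
system against rational components, one has to know whether some
equilibrium has an undesirable outcome. This \emph{constraint problem}
is decidable for SPEs in parity, mean-payoff and quantitative
reachability games~\cite{BRB22a,BRB22b,BBGRB20}. In energy games it is
undecidable~\cite{BRB23}. It remains to know whether an undesirable
equilibrium, when there is one, can at least be detected in finite
time.

\subsection*{Our contribution}
We work with turn-based games and pure strategies, and we study two
problems.

\begin{pbm}\label{pb:constraint}
Given an energy game and a family $\C$ of sets of players, the
constraint problem asks for an SPE whose set of winners is in $\C$. Is
this problem recursively enumerable? What is its degree of
undecidability?
\end{pbm}

\begin{pbm}\label{pb:strategies}
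When such an SPE exists, how simple can its strategies be?
\end{pbm}

The first question of Problem~\ref{pb:constraint} is due to Brice,
Raskin and van den Bogaard~\cite{BRB23}, who state it for the
complementary problem, \emph{rational verification}. They prove that
rational verification in energy games is undecidable for Nash
equilibria, and for SPEs even with two rational players. They show that
the Nash version is co-recursively enumerable, and leave this open for
the subgame perfect version. On Problem~\ref{pb:strategies}, they show
that some payoffs require infinite memory. We know of no later progress
on either problem. We prove the following.
\begin{itemize}
\item The constraint problem is $\Sigma^1_1$-complete, already for two
  players (Theorems~\ref{thm:upper} and~\ref{thm:hard}). Subgame
  perfect rational verification is $\Pi^1_1$-complete
  (Corollary~\ref{cor:rv}). So it is not co-recursively enumerable,
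  and it lies at no level of the arithmetical hierarchy.
\item For each fixed number of players and each fixed $\C$, the
  constraint problem is either decidable or $\Sigma^1_1$-complete, and
  we list the decidable cases (Theorem~\ref{thm:dichotomy}).
\item Every energy game has a computable SPE
  (Theorem~\ref{thm:exist}). However, there is a two-player game in
  which player~1 loses in some SPE, but in no hyperarithmetical one
  (Theorem~\ref{thm:hyp}).
\item For Nash equilibria, the two-player constraint problem is
  decidable (Theorem~\ref{thm:nash}).
\end{itemize}

Our upper bound uses the method that Brihaye, Bruy\`ere, De Pril and
Gimbert~\cite{BBDG13} use for quantitative reachability games. They
truncate the unraveling of the graph, solve the finite games, and
extract a limit with K\"onig's lemma. In an energy game such a limit
need not be an equilibrium, because a punishment can be postponed
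further and further until it disappears. We repair this by giving each
history a \emph{deadline} for its punishments. Once the deadlines are
fixed, the limit argument applies, and every SPE meets some deadlines.
This gives the upper bound. It also shows that any hardness beyond
$\Pi^0_1$ must come from the choice of the deadlines. For the lower
bound we build a game in which they bound the times at which
a counter machine next executes a distinguished instruction.

\subsection*{Related work}
The approximation of infinite games by finite ones goes back
to~\cite{FL83,Har85} for continuous payoffs. The existence of an SPE in
an energy game follows from general results on Boolean Borel
objectives~\cite{Umm06} and on upper semicontinuous
payoffs~\cite{PS11}. Our construction in Section~\ref{sec:exist} is an
effective form of the induction used in~\cite{SS02,PS11}.

The outcomes of SPEs have been characterized by transfinite elimination
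procedures~\cite{BBMR15,FP17}. The constraint problem is
\textsf{NP}-complete for parity and mean-payoff
games~\cite{BRB22a,BRB22b}, \textsf{PSpace}-complete for quantitative
reachability games~\cite{BBGRB20}, and \textsf{ExpTime}-complete for
$\omega$-recognizable preferences~\cite{BGMR26}. See~\cite{Bri26} for a
recent account of this area.

The closest work is~\cite{BRB23}. The idea of storing two counters in
the energy levels of two players, and of enforcing tests through
deviations, comes from that paper. The new point of our reduction is
that an equilibrium has to sustain an infinite run with a recurrence
property. The high undecidability of recurrence is due to Harel, Pnueli
and Stavi~\cite{HPS83}; see~\cite{AH94} for two-counter machines.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and the known results
that we use. Section~\ref{sec:exist} constructs a computable SPE.
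Section~\ref{sec:upper} characterizes SPEs through truncated games and
derives the upper bound. Section~\ref{sec:hard} proves the lower bounds
for both problems. Section~\ref{sec:dec} identifies the decidable
cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Games, Configurations and Equilibria}

\begin{defi}
An \emph{energy game} is a tuple
$\G=(\Pi,V,(V_i)_{i\in\Pi},E,(r_i)_{i\in\Pi})$ where
\begin{itemize}
\item $\Pi=\{1,\dots,n\}$ is the set of players,
\item $(V,E)$ is a finite directed graph in which every vertex has a
  successor,
\item $(V_i)_{i\in\Pi}$ partitions $V$, and player~$i$ \emph{owns} the
  vertices of $V_i$,
\item $r_i:E\to\mathbb{Z}$ is the \emph{reward function} of player~$i$.
\end{itemize}
\end{defi}

\noindent Rational rewards, as in~\cite{BRB23}, reduce to integer
rewards by scaling.

A \emph{configuration} is a pair $c=(v,e)$ with $v\in V$ and
$e\in(\N\cup\{\bot\})^\Pi$. We call $e_i$ the \emph{level} of
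player~$i$. He is \emph{dead} if $e_i=\bot$ and \emph{alive} otherwise,
and $\Alive(c)$ is the set of players who are alive. Levels are ordered
by $\bot<0<1<\cdots$, and vectors of levels componentwise. Each edge
$(v,v')$ leads from $(v,e)$ to a \emph{successor} $(v',e')$. Here
$e'_i=e_i+r_i(v,v')$ if $e_i\neq\bot$ and this sum is nonnegative, and
$e'_i=\bot$ otherwise. Note that $e'$ is a nondecreasing function
of~$e$.

A \emph{play} (resp.\ \emph{history}) from $c$ is an infinite (resp.\
finite nonempty) sequence of successive configurations starting
with~$c$. We identify it with its sequence of vertices. The
\emph{length} $|h|$ of a history is its number of edges. Player~$i$
\emph{wins} a play $\rho$ if he is alive all along $\rho$, and
\emph{loses} it otherwise. We write $\Win(\rho)$ for the set of
winners. An \emph{initialized game} $(\G,v_0)$ is played from
$c_0=(v_0,(0,\dots,0))$.

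A \emph{strategy} of player~$i$ chooses a successor after each history
that ends in $V_i$. A \emph{profile} $\sigma=(\sigma_i)_{i\in\Pi}$ has
one strategy per player, and $\sigma_{-i}$ denotes the strategies of
the players other than~$i$. An extension of a history $h$
\emph{follows} some strategies \emph{after $h$} if it agrees with them
on all moves made after~$h$. The \emph{outcome of $\sigma$ after $h$}
is the play that extends $h$ and follows $\sigma$ after~$h$. When $h$
has length $0$, we call it the outcome of $\sigma$, and its winners
form the \emph{winner set} of~$\sigma$.

\begin{defi}
Player~$i$ has a \emph{profitable deviation} from $\sigma$ after $h$ if
he loses the outcome of $\sigma$ after $h$, and wins some play that
extends $h$ and follows $\sigma_{-i}$ after~$h$. The profile $\sigma$
is a \emph{Nash equilibrium} if no player has a profitable deviation
after the history of length~$0$. It is a \emph{subgame perfect
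equilibrium} (SPE) if no player has a profitable deviation after any
history.
\end{defi}

We write $\SP(c)$ for the family of the winner sets of all SPEs
from~$c$, and we let $\SP(\G,v_0)=\SP(c_0)$. After any history, an SPE
induces an SPE from the configuration that has been reached. The
\emph{constraint problem} asks, given $(\G,v_0)$ and
$\C\subseteq2^\Pi$, whether $\SP(\G,v_0)\cap\C\neq\emptyset$.

In our constructions, rewards that are not mentioned are~$0$. For
$W\subseteq\Pi$, the \emph{sink} $t_W$ is a vertex of player~1 whose
only outgoing edge is a loop, with reward $-1$ for the players
outside~$W$. The winners of a play that enters $t_W$ are the members of
$W$ who are alive on arrival.

\subsection{Zero-sum Energy Games}

Suppose that all the other players cooperate against player~$i$. He
then faces a safety game on the graph of configurations. Its solution
is well known~\cite{CAHS03,BFLMS08,BCDGR11}.

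\begin{prop}\label{prop:zerosum}
For each player~$i$ one can compute $\cred_i:V\to\N\cup\{+\infty\}$
such that the set
$Z_i=\{(v,e)\mid e_i\neq\bot\text{ and }e_i\ge\cred_i(v)\}$ has the
following properties. Player~$i$ has a strategy with which he wins from
every configuration in~$Z_i$. The other players have strategies with
which he loses from every configuration outside~$Z_i$. All these
strategies depend only on the current configuration.
\end{prop}

\subsection{Unraveling and Truncation}

The histories from a configuration form a finitely branching tree,
called the \emph{unraveling}. For an initialized game, $\Trunc_d$ is
the finite subtree of the histories of length at most~$d$. A profile of
$\Trunc_d$ is defined on the histories of length less than $d$, and its
outcomes are histories of length~$d$. The next lemma is taken
from~\cite[Section~2]{BBDG13}.

\begin{lem}\label{lem:limit}
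For each $d\ge d_0$, let $\tau^d$ be a profile of $\Trunc_d$. There is
a profile $\sigma$ of the infinite game such that, for every $k$, some
$\tau^d$ with $d\ge k$ agrees with $\sigma$ on all histories of length
less than~$k$.
\end{lem}

\begin{proof}
The restrictions of the profiles $\tau^d$ to the trees $\Trunc_k$,
$k\le d$, are ordered by extension. They form an infinite, finitely
branching tree. An infinite branch, given by K\"onig's lemma,
defines~$\sigma$.
\end{proof}

In~\cite{BBDG13}, $\sigma$ is an SPE as soon as each $\tau^d$ is one.
This fails for energy objectives.

\begin{exa}\label{ex:escape}
Player~1 owns the initial vertex $A$, and player~2 owns $B$ and~$C$.
The edges $(A,B)$, $(B,B)$ and $(C,C)$ have rewards $(0,0)$. The edges
$(A,C)$ and $(B,C)$ have rewards $(-1,0)$. In $\Trunc_d$, with
$d\ge2$, let the winners be the players who are alive at depth~$d$. In
the profile $\tau^d$, player~1 moves to $C$, and player~2 stays in $B$
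until the last move, when he goes to~$C$. This is an SPE of
$\Trunc_d$. In the limit player~2 never leaves $B$, so player~1 has a
profitable deviation.
\end{exa}

\subsection{Counter Machines and the Class
\texorpdfstring{$\Sigma^1_1$}{Sigma-1-1}}

A set $X\subseteq\N$ is in $\Sigma^1_1$ if there is a predicate $R$,
decidable with oracle $g$, such that $x\in X$ iff
$\exists g\in\N^\N\ \forall d\in\N\ R(x,g,d)$. The complements of these
sets form $\Pi^1_1$. Completeness refers to computable many-one
reductions. A set is \emph{hyperarithmetical} if it is in both classes.
The hyperarithmetical sets include all arithmetical sets and are closed
under Turing reductions. We apply these notions to functions and
strategies through their graphs. We use two theorems of Kleene
(see~\cite[Chapter~16]{Rog67}), in which a tree is a prefix-closed
subset of~$\N^*$.
\begin{enumerate}
\item[(K1)] For each $X\in\Sigma^1_1$ there is a uniformly decidable
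  family of trees $(T_x)_{x\in\N}$ such that $x\in X$ iff $T_x$ has an
  infinite branch.
\item[(K2)] Some decidable tree has an infinite branch, but no
  hyperarithmetical one.
\end{enumerate}

A \emph{machine} $\M$ has finitely many states, an initial state $q_0$,
two counters with values in $\N$, and a finite set of transitions
$(q,\op,q')$ with
\[
\op\in\{\inc_1,\inc_2,\dec_1,\dec_2,\zero_1,\zero_2,\tick\}.
\]
The operations $\inc_k$ and $\dec_k$ add $1$ and $-1$ to counter~$k$,
and the others leave the counters unchanged. The operation $\dec_k$ is
\emph{enabled} when counter $k$ is positive, $\zero_k$ when it is zero,
and the others always. A \emph{run} is a sequence of consecutive
enabled transitions, starting in $q_0$ with both counters at~$0$. It is
\emph{recurring} if it contains infinitely many ticks. We recall the
following standard fact~\cite{HPS83,AH94}.

\begin{prop}\label{prop:machine}
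From a decision procedure for a tree $T$, one can compute a machine
$\M_T$ that has a recurring run iff $T$ has an infinite branch.
Moreover, an infinite branch of $T$ is computable from any recurring
run of~$\M_T$. In particular, the existence of a recurring run is
$\Sigma^1_1$-hard.
\end{prop}

\begin{proof}
Consider a nondeterministic program that stores a word $s\in\N^*$,
initially empty, and repeats the following round. It chooses a number
$m$ by incrementing a variable until it decides to stop. If
$sm\notin T$, it blocks. Otherwise it replaces $s$ by $sm$ and ticks.
The executions with infinitely many ticks correspond to the infinite
branches of~$T$. Minsky's step-by-step simulation with two
counters~\cite{Min67} preserves the choices and the ticks. The last
claim follows from (K1).
\end{proof}

\section{Existence of a Computable Subgame Perfect Equilibrium}
\label{sec:exist}

We first treat Problem~\ref{pb:strategies} in the absence of a
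constraint. A configuration $c$ is \emph{viable} if some play $\rho$
from $c$ satisfies $\Win(\rho)=\Alive(c)$.

\begin{thm}\label{thm:exist}
Every energy game has a profile $\sigma^*$, depending only on the
current configuration, that is an SPE from every configuration~$c$.
Both $\sigma^*$ and its winner set $w(c)$ from $c$ are computable,
uniformly in the game. Moreover,
\begin{enumerate}[(i)]
\item $w(c)=\Alive(c)$ if and only if $c$ is viable;
\item $w(c)\neq\emptyset$ if and only if some play from $c$ has a
  winner.
\end{enumerate}
\end{thm}

The proof is a backward induction on the unraveling, truncated at the
viable configurations. We first have to recognize them, which is done
with a classical argument~\cite{KM69}.

\begin{lem}\label{lem:viable}
It is decidable whether a configuration $c$ is viable.
\end{lem}

\begin{proof}
Explore the unraveling from~$c$. Stop a branch when a player of
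$\Alive(c)$ dies, or when it reaches some $(v,e')$ after some $(v,e)$
with $e\le e'$. Every branch stops by Dickson's lemma, so the explored
tree is finite by K\"onig's lemma. If a branch stops for the second
reason, repeating its final cycle shows that $c$ is viable. Conversely,
a play along which no player of $\Alive(c)$ dies has a prefix that
stops for the second reason.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Along any play the set of alive players is eventually constant, so
every play contains a viable configuration. Cut each branch of the
unraveling from $c$ at its first viable configuration. The resulting
tree is finite by K\"onig's lemma, and computable by
Lemma~\ref{lem:viable}. Hence the following recursion terminates. Ties
are broken by a fixed order on~$V$.
\begin{itemize}
\item If $c$ is viable, let $w(c)=\Alive(c)$, and let $\sigma^*(c)$ be
  a viable successor with the same alive players.
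\item Otherwise, let $i$ own the vertex of~$c$. Choose as $\sigma^*(c)$
  a successor $c'$ with $i\in w(c')$ if there is one. Failing that,
  choose one with $w(c')\neq\emptyset$, and failing that, any
  successor. Let $w(c)=w(\sigma^*(c))$.
\end{itemize}
The outcome of $\sigma^*$ from $c$ has winner set $w(c)$, and (i)
follows.

Suppose that $i\notin w(c)$, and let $c'$ be a successor of $c$ allowed
by $\sigma^*_{-i}$. We claim that $i\notin w(c')$. If $c$ is viable,
then $i$ is dead. If $c$ is not viable and $i$ owns its vertex, the
claim follows from the choice of $\sigma^*(c)$. In the remaining case
$w(c')=w(c)$. Thus $i\notin w(c'')$ for all configurations $c''$ of a
play from $c$ that follows $\sigma^*_{-i}$. One of them is viable, and
$i$ is dead there. So $i$ has no profitable deviation, and $\sigma^*$
is an SPE.

In the same way, if $w(c)=\emptyset$ then $w(c')=\emptyset$ for all
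successors $c'$. Every play from $c$ then reaches a viable
configuration where all players are dead. This proves one direction of
(ii), and the other is immediate.
\end{proof}The next lemma computes $\SP(c)$ from the successors of~$c$. Equations
of this kind underlie the procedures of~\cite{BBMR15,FP17}.

\begin{lem}\label{lem:local}
Let player~$i$ own the vertex of $c$, let $c_1,\dots,c_k$ be the
successors of $c$, and let $U=\SP(c_1)\cup\dots\cup\SP(c_k)$. If every
$\SP(c_l)$ has a member that does not contain $i$, then $\SP(c)=U$.
Otherwise $\SP(c)=\{W\in U\mid i\in W\}$.
\end{lem}

\begin{proof}
An SPE from $c$ induces an SPE from each $c_l$, and its winner set is
that of one of them. If $i$ loses, he must lose in all of them. This
gives the inclusions from left to right.

Conversely, let $W\in\SP(c_l)$ belong to the right-hand side. Let $i$
move to $c_l$, and continue with an SPE whose winner set is~$W$. From
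the other successors use SPEs in which $i$ loses if $i\notin W$, and
use $\sigma^*$ otherwise. No player other than $i$ can change the first
move. Player~$i$ either wins, or cannot win from any successor. So this
profile is an SPE.
\end{proof}

\section{Subgame Perfect Equilibria as Limits of Finite Games}
\label{sec:upper}

This section gives the upper bound for Problem~\ref{pb:constraint}.

\begin{thm}\label{thm:upper}
The constraint problem for energy games is in $\Sigma^1_1$.
\end{thm}

The definition of an SPE quantifies over all deviating plays, so read
literally it only gives the larger class $\Sigma^1_2$. We remove this
quantifier by passing to the truncated games. The deadlines below
exclude the behavior of Example~\ref{ex:escape}.

\begin{defi}
A \emph{deadline function} for $(\G,v_0)$ maps each history $h$ to an
integer $f(h)\ge|h|$. A profile $\tau$ of $\Trunc_d$ \emph{meets} $f$
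if the following holds for each history $h$ with $f(h)\le d$ and each
player~$i$. If $i$ is dead at the end of the outcome of $\tau$ after
$h$, then he is dead at the end of every history of length $f(h)$ that
extends $h$ and follows $\tau_{-i}$ after~$h$.
\end{defi}

\begin{prop}\label{prop:deadline}
A set $W$ belongs to $\SP(\G,v_0)$ if and only if there is a deadline
function $f$ with the following property. For every $d\ge f(v_0)$, some
profile of $\Trunc_d$ meets $f$ and has an outcome at the end of which
exactly the players of $W$ are alive.
\end{prop}

\begin{proof}
Let $\sigma$ be an SPE with winner set $W$. Let $h$ be a history and
let $i$ lose the outcome of $\sigma$ after~$h$. Consider the tree of
the histories that extend $h$, follow $\sigma_{-i}$ after $h$, and end
with $i$ alive. An infinite branch would be a profitable deviation, so
this tree is finite by K\"onig's lemma. Choose $f(h)\ge|h|$ greater
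than the lengths of all histories in these trees, for all such~$i$.

The restriction of $\sigma$ to any $\Trunc_d$ meets $f$, because a
player who is dead at depth $d$ on an outcome loses that outcome. On
the outcome from $v_0$, all losers are dead at depth $f(v_0)$. So for
$d\ge f(v_0)$, the players alive at depth $d$ are those of~$W$.

Conversely, let $f$ and the profiles $\tau^d$, $d\ge f(v_0)$, be as in
the statement. Let $\sigma$ be given by Lemma~\ref{lem:limit}. Suppose
that $i$ loses the outcome of $\sigma$ after a history~$h$. Choose
$k\ge f(h)$ such that he is dead at depth $k$ on this outcome. Choose
$d\ge k$ such that $\tau^d$ and $\sigma$ agree on the histories of
length less than~$k$. Then $i$ is dead at the end of the outcome of
$\tau^d$ after~$h$. As $\tau^d$ meets $f$, he is dead at depth $f(h)$
on every extension of $h$ that follows $\tau^d_{-i}$ after~$h$. Since
$f(h)\le k$, the same holds with $\sigma_{-i}$ in place of
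$\tau^d_{-i}$. So $i$ has no profitable deviation after $h$, and
$\sigma$ is an SPE.

For $h=v_0$, this argument also shows that the losers of $\sigma$ are
outside~$W$. Now let $i\notin W$, and take $d\ge f(v_0)$ such that
$\tau^d$ agrees with $\sigma$ on the histories of length less than
$f(v_0)$. Player~$i$ is dead at the end of the outcome of $\tau^d$,
hence already at depth $f(v_0)$. So he loses the outcome of $\sigma$,
and the winner set of $\sigma$ is~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Number the histories, and encode a deadline function $f$ by the map
$g\in\N^\N$ that sends the number of $h$ to $f(h)-|h|$. For given $d$
and $W$, the condition of Proposition~\ref{prop:deadline} involves
finitely many profiles, and only the values of $f$ on $\Trunc_d$. It is
therefore decidable with oracle~$g$. The finite choice of $W\in\C$ can
be included in $g$, so the constraint problem has the form
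$\exists g\,\forall d\,R$.
\end{proof}

\section{High Undecidability with Two Players}\label{sec:hard}

We now prove that Theorem~\ref{thm:upper} is optimal, and we settle
Problem~\ref{pb:strategies}.

\begin{thm}\label{thm:hard}
It is $\Sigma^1_1$-complete to decide whether a two-player energy game
with rewards in $\{-1,0,1\}$ has an SPE in which player~1 loses. In
particular, the constraint problem is not recursively enumerable.
\end{thm}

\begin{thm}\label{thm:hyp}
There is a two-player energy game that has an SPE in which player~1
loses, and in which no such SPE is hyperarithmetical.
\end{thm}

Both theorems follow from one construction.

\begin{prop}\label{prop:key}
From a machine $\M$, one can compute a two-player energy game
$(\G_\M,q_0)$ with rewards in $\{-1,0,1\}$ such that $\SP(\G_\M,q_0)$
contains $\{1,2\}$, contains no set other than $\{1,2\}$ and $\{2\}$,
and satisfies the following.
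\begin{enumerate}[(i)]
\item If $\M$ has a recurring run, then $\{2\}\in\SP(\G_\M,q_0)$.
\item If $\sigma$ is an SPE with winner set $\{2\}$, then $\M$ has a
  recurring run that is computable from~$\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Proposition~\ref{prop:key}, player~1 loses in some SPE of
$(\G_\M,q_0)$ iff $\M$ has a recurring run. We conclude with
Proposition~\ref{prop:machine} and Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $T$ be the tree of (K2), and let $\M=\M_T$. By Part~(i), player~1
loses in some SPE of $(\G_\M,q_0)$. By Part~(ii) and
Proposition~\ref{prop:machine}, each such SPE computes an infinite
branch of~$T$. So it is not hyperarithmetical.
\end{proof}

We describe $\G_\M$ next, then prove the two parts of
Proposition~\ref{prop:key}, and finally treat rational verification.

\subsection{The Game \texorpdfstring{$\G_\M$}{G(M)}}

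The level of player~$k$ holds the value of counter~$k$. Player~2
chooses the transitions. Player~1 can object to a transition, and he is
sure to survive if his objection is justified. Apart from objections,
the only way to make player~1 lose while player~2 wins is to reach a
tick. There player~1 gives up, which is rational only if he can be made
to lose again later.

We write $t_{12},t_1,t_2,t_\emptyset$ for the four sinks. The other
vertices are as follows (see Fig.~\ref{fig:main}).
\begin{itemize}
\item Each state $q$ is a vertex of player~2. It has an edge to
  $t_{12}$, and an edge to the vertex $\delta$ of each transition
  $\delta$ that leaves~$q$.
\item A transition $\delta=(q,\op,q')$ with $\op\neq\tick$ is a vertex
  of player~1. It has an edge to $q'$ whose rewards are the changes
  that $\op$ makes to the two counters. If
  $\op\in\{\zero_1,\zero_2,\dec_1\}$, it also has an edge to a
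  \emph{check vertex}~$x_\op$.
\item A transition $\delta=(q,\tick,q')$ gives three \emph{tick
  vertices} $\delta,\delta',\delta''$, owned by players $1,2,1$
  respectively. They form a path $\delta\to\delta'\to\delta''\to q'$.
  Each has an \emph{exit}: $\delta\to t_2$, $\delta'\to t_\emptyset$
  and $\delta''\to t_\emptyset$.
\end{itemize}
The three check vertices belong to player~2 (see
Fig.~\ref{fig:checks}).
\begin{itemize}
\item The vertex $x_{\zero_1}$ has one edge, to $t_1$, with rewards
  $(-1,0)$.
\item The vertex $x_{\zero_2}$ has an edge to $t_\emptyset$, and an
  edge to $t_{12}$ with rewards $(0,-1)$.
\item The vertex $x_{\dec_1}$ has an edge to $t_\emptyset$, and an edge
  to a vertex $y$ of player~1. The vertex $y$ has an edge to $t_{12}$,
  and an edge to $t_1$ with rewards $(-1,0)$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node[two] (q) at (0,0) {$q$};
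\node[one] (d) at (1.4,0) {$\delta$};
\node[two] (p) at (3.6,0) {$q'$};
\node (s) at (0,-1.3) {$t_{12}$};
\node[two] (k) at (1.4,-1.3) {$x_\op$};
\draw[->] (q)--(d);
\draw[->] (d)--node[above]{\scriptsize update}(p);
\draw[->] (q)--(s); \draw[->] (d)--(k);
\begin{scope}[xshift=6cm]
\node[two] (a) at (0,0) {$q$};
\node[one] (b) at (1.4,0) {$\delta$};
\node[two] (c) at (2.8,0) {$\delta'$};
\node[one] (e) at (4.2,0) {$\delta''$};
\node[two] (f) at (5.6,0) {$q'$};
\node (a1) at (0,-1.3) {$t_{12}$};
\node (b1) at (1.4,-1.3) {$t_2$};
\node (c1) at (2.8,-1.3) {$t_\emptyset$};
\node (e1) at (4.2,-1.3) {$t_\emptyset$};
\draw[->] (a)--(b); \draw[->] (b)--(c);
\draw[->] (c)--(e); \draw[->] (e)--(f);
\draw[->] (a)--(a1); \draw[->] (b)--(b1);
\draw[->] (c)--(c1); \draw[->] (e)--(e1);
\end{scope}
\end{tikzpicture}
\caption{A transition with a check (left) and a tick (right). Player~1
owns the circles and player~2 the squares.}\label{fig:main}
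\end{figure}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node[two] (a) at (0,0) {$x_{\zero_1}$};
\node (a1) at (0,-1.4) {$t_1$};
\draw[->] (a)--node[right]{\scriptsize$(-1,0)$}(a1);
\node[two] (b) at (2.6,0) {$x_{\zero_2}$};
\node (b0) at (2.6,-1.4) {$t_\emptyset$};
\node (b1) at (5,0) {$t_{12}$};
\draw[->] (b)--(b0);
\draw[->] (b)--node[above]{\scriptsize$(0,-1)$}(b1);
\node[two] (c) at (7.2,0) {$x_{\dec_1}$};
\node[one] (y) at (9,0) {$y$};
\node (c0) at (7.2,-1.4) {$t_\emptyset$};
\node (y0) at (9,-1.4) {$t_{12}$};
\node (y1) at (11.2,0) {$t_1$};
\draw[->] (c)--(c0); \draw[->] (c)--(y); \draw[->] (y)--(y0);
\draw[->] (y)--node[above]{\scriptsize$(-1,0)$}(y1);
\end{tikzpicture}
\caption{The three checks.}\label{fig:checks}
\end{figure}

At a state $q$ with both players alive, player~2 can move to $t_{12}$.
By Lemma~\ref{lem:local},
\begin{equation}\label{eq:state}
\{1,2\}\in\SP(q,e)\subseteq\bigl\{\{1,2\},\{2\}\bigr\}
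\qquad\text{for all states $q$ and all $e\in\N^2$.}
\end{equation}
This is the first assertion of Proposition~\ref{prop:key}. The role of
the checks is given by the next lemma.

\begin{lem}\label{lem:check}
Let $\op\in\{\zero_1,\zero_2,\dec_1\}$, $e\in\N^2$ and $c=(x_\op,e)$.
\begin{enumerate}[(a)]
\item No play from $c$ has winner set $\{2\}$.
\item If $\op$ is enabled for the counter values $e$, then
  $\emptyset\in\SP(c)$.
\item Otherwise, player~1 wins in every SPE from~$c$.
\end{enumerate}
\end{lem}

\begin{proof}
If player~2 wins a play from $c$, this play enters $t_{12}$, and no
edge on the way lowers the level of player~1. This proves~(a). For (b)
and (c) we compute $\SP(c)$ with Lemma~\ref{lem:local}.

For $\zero_1$, the only play has winner set $\emptyset$ if $e_1=0$, and
$\{1\}$ otherwise.

For $\zero_2$, the two plays have winner sets $\emptyset$ and $\{1\}$
if $e_2=0$. Player~2 loses both, so $\emptyset\in\SP(c)$. If $e_2>0$,
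their winner sets are $\emptyset$ and $\{1,2\}$, so
$\SP(c)=\{\{1,2\}\}$.

For $\dec_1$, suppose first that $e_1>0$. Player~1 wins both plays from
$(y,e)$, so $\{1\}\in\SP(y,e)$. Player~2 can thus lose after each of
his two moves, and $\emptyset\in\SP(c)$. If $e_1=0$, then
$\SP(y,e)=\{\{1,2\}\}$, and so $\SP(c)=\{\{1,2\}\}$.
\end{proof}

A run of $\M$ \emph{is simulated} by the path of $\G_\M$ that goes
through the vertices of its states and transitions, and that takes no
exit and enters no check. Along this path both players are alive, and
their levels equal the counter values.

\subsection{Part (i) of Proposition~\ref{prop:key}}

In the equilibrium below, both players take their exits at every tick.
A player who refuses an exit is killed by a later exit of the other
player. This is why a tick involves both players: if player~1 alone had
exits, he could refuse all of them and survive.

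\begin{proof}[Proof of Proposition~\ref{prop:key}, Part (i)]
Let $\pi$ be the play that simulates a recurring run. We define a
profile $\sigma$ as follows.
\begin{itemize}
\item After a prefix of $\pi$ that ends in a tick vertex, take the
  exit.
\item After any other prefix of $\pi$, follow~$\pi$.
\item When a history leaves $\pi$ for the first time, continue with an
  SPE from the configuration reached. If its vertex is a check vertex,
  choose an SPE with winner set $\emptyset$. Otherwise
  choose~$\sigma^*$.
\end{itemize}
The last choice is possible by Lemma~\ref{lem:check}(b), because the
transitions of a run are enabled. The outcome of $\sigma$ follows $\pi$
up to the first tick and enters $t_2$, so its winner set is~$\{2\}$. By
construction, there is no profitable deviation after a history that has
left~$\pi$. Let $h$ be a prefix of~$\pi$.

Consider a play that extends $h$ and follows $\sigma_2$ after~$h$. The
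play $\pi$ contains infinitely many vertices $\delta'$, at which
player~2 exits. So the play under consideration leaves~$\pi$. It does
not do so at a state, since $\sigma_2$ follows $\pi$ there. Hence it
leaves $\pi$ for $t_2$, for $t_\emptyset$, or for a check vertex. In
the first two cases player~1 loses. In the third, $\sigma$ continues
with an SPE in which he loses, so he loses every continuation that
follows~$\sigma_2$. Thus player~1 has no profitable deviation
after~$h$.

If $h$ ends in a vertex $\delta'$ or $\delta''$, every play that
extends $h$ and follows $\sigma_1$ after $h$ enters $t_\emptyset$
within two moves, and player~2 cannot win. Otherwise, the outcome of
$\sigma$ after $h$ follows $\pi$ up to the first vertex of the next
tick and enters $t_2$, and player~2 wins. In both cases he has no
profitable deviation after~$h$.
\end{proof}

\subsection{Part (ii) of Proposition~\ref{prop:key}}

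We extract the run one tick at a time. Each new segment is read off the
outcome of $\sigma$ after the three exits of the previous tick have
been refused.

\begin{proof}[Proof of Proposition~\ref{prop:key}, Part (ii)]
Let $\sigma$ be an SPE with winner set $\{2\}$. Call a history $h$
\emph{good} if it simulates a finite run, ends in a state, and the
outcome of $\sigma$ after $h$ has winner set~$\{2\}$. The history $q_0$
is good. We show that each good history $h$ has a good extension with
one more tick, computable from $h$ and~$\sigma$. Iterating gives the
required run.

Let $\rho$ be the outcome of $\sigma$ after~$h$. We claim that $\rho$
goes on simulating a run as long as it meets no new tick vertex. Assume
that it has done so up to a state $q$, so that both players are alive.
As player~1 loses, $\rho$ does not move to $t_{12}$. Suppose that it
moves to $\delta=(q,\op,q')$ with $\op\neq\tick$. By
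Lemma~\ref{lem:check}(a) it does not enter a check, so it moves on
to~$q'$. We verify that $\op$ is enabled.
\begin{itemize}
\item Increments are always enabled.
\item If $\op=\dec_2$, it is enabled because player~2 stays alive
  along~$\rho$.
\item Let $\op\in\{\zero_1,\zero_2,\dec_1\}$. If $\op$ were not
  enabled, player~1 would win by moving from $\delta$ to $x_\op$ and
  then following $\sigma_1$, by Lemma~\ref{lem:check}(c). This would be
  a profitable deviation.
\end{itemize}
This proves the claim.

Player~1 stays alive as long as a run is simulated, and he
loses~$\rho$. Hence $\rho$ meets a tick vertex after~$h$. Let $g$ be
the prefix of $\rho$ that ends in the first one, say
$\delta=(q,\tick,q')$. It is found by following~$\sigma$. The history
$h'=g\,\delta'\delta''q'$ simulates a run with one more tick than~$h$.

Suppose that $h'$ is not good. By~\eqref{eq:state}, both players win
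the outcome of $\sigma$ after~$h'$. Then player~1 does not exit after
$g\,\delta'\delta''$, since the exit makes him lose. So both players
win the outcome after $g\,\delta'\delta''$. For the same reason,
player~2 does not exit after $g\,\delta'$, and both players win the
outcome after $g\,\delta'$. But the outcome after $g$ is $\rho$, which
player~1 loses. Moving to $\delta'$ is therefore a profitable deviation
after $g$, a contradiction. So $h'$ is good.
\end{proof}

\subsection{Rational Verification}

We first extend the construction to other winner sets and to more
players.

\begin{lem}\label{lem:K}
Let $P,Q\subseteq\Pi$ with $|P|\ge2$ and $P\not\subseteq Q$. From a
machine $\M$, one can compute an initialized game $\K_\M(P,Q)$ with set
of players $\Pi$ such that $Q\in\SP(\K_\M(P,Q))$ if $\M$ has a
recurring run, and $\SP(\K_\M(P,Q))=\{P\}$ otherwise.
\end{lem}

\begin{proof}
Choose $a\in P\setminus Q$ and $b\in P\setminus\{a\}$. Take a copy of
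$\G_\M$ in which $a$ and $b$ have the roles of players 1 and~2. In this
copy the other players own no vertex and receive only zero rewards. Add
an initial vertex, owned by $a$, with two edges. One leads to a new
sink~$t_Q$. The other leads to $q_0$, with reward $-1$ for the players
outside~$P$.

By Proposition~\ref{prop:key}, the SPEs after the second edge have
winner sets $P$ and $P\setminus\{a\}$ if $\M$ has a recurring run, and
only $P$ otherwise. Lemma~\ref{lem:local} concludes the proof.
\end{proof}

An instance of \emph{subgame perfect rational verification}~\cite{BRB23}
consists of a game, a distinguished player called Leader, and a Mealy
machine that describes a set of strategies of Leader. The question is
whether Leader wins whenever he plays one of these strategies and the
other players give a subgame perfect response. This means that none of
them has a profitable deviation after a history that is consistent with
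the strategy of Leader.

\begin{cor}\label{cor:rv}
Subgame perfect rational verification in energy games is
$\Pi^1_1$-complete, already when Leader faces two players. In
particular, it is not co-recursively enumerable.
\end{cor}

\begin{proof}
The product construction of~\cite{BRB23} reduces the problem to asking
whether a given player wins in all SPEs of an energy game. This is in
$\Pi^1_1$ by Theorem~\ref{thm:upper}.

For hardness, take $\K_\M(\{1,2,3\},\emptyset)$ with $a=1$ and $b=2$,
and let player~3 be Leader. He owns no vertex, so he has only one
strategy, and the subgame perfect responses to it are the SPEs. By
Lemma~\ref{lem:K}, he wins in all of them iff $\M$ has no recurring
run.
\end{proof}

\section{Decidable Cases}\label{sec:dec}

\subsection{Classification of the Constraints}

We now fix the number of players and the constraint, and we complete
the answer to Problem~\ref{pb:constraint}.

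\begin{thm}\label{thm:dichotomy}
Fix $\Pi=\{1,\dots,n\}$ with $n\ge2$, and a nonempty
$\C\subseteq2^\Pi$. The question whether
$\SP(\G,v_0)\cap\C\neq\emptyset$ is decidable if
\begin{itemize}
\item $n=2$ and $\Pi\in\C$, or
\item $n\ge3$ and $\C$ is one of $\{\Pi\}$,
  $2^\Pi\setminus\{\emptyset\}$ and $2^\Pi$.
\end{itemize}
In every other case it is $\Sigma^1_1$-complete.
\end{thm}

For example, with two players it is decidable whether player~1 wins in
some SPE, but $\Sigma^1_1$-complete whether he loses in some SPE. With
three players both questions are $\Sigma^1_1$-complete. For the
two-player case, we truncate the unraveling at the first death.

\begin{lem}\label{lem:two}
In a two-player game whose initial configuration $c_0$ is not viable,
$\SP(c_0)$ is computable.
\end{lem}

\begin{proof}
No play from $c_0$ keeps both players alive. Cut each branch of the
unraveling at its first configuration with a dead player. The resulting
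tree is finite by K\"onig's lemma. By Lemma~\ref{lem:local}, it
suffices to compute $\SP(c)$ at its leaves.

If both players are dead in $c$, then $\SP(c)=\{\emptyset\}$. Let
$\Alive(c)=\{i\}$. By Theorem~\ref{thm:exist}(i), $\{i\}\in\SP(c)$ iff
$c$ is viable. We claim that $\emptyset\in\SP(c)$ iff $c\notin Z_i$. If
$c\in Z_i$, then $i$ wins in every SPE from~$c$. If $c\notin Z_i$,
consider the profile formed by the strategies of
Proposition~\ref{prop:zerosum}. After each history, player~$i$ either
wins or cannot win, and the other player is dead. So this profile is an
SPE, with winner set~$\emptyset$. Both conditions are decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We begin with the decidable cases. By Theorem~\ref{thm:exist}, the
answer is always positive for $\C=2^\Pi$. It is positive for
$\C=\{\Pi\}$ iff $w(c_0)=\Pi$, and for
$\C=2^\Pi\setminus\{\emptyset\}$ iff $w(c_0)\neq\emptyset$. Let $n=2$
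and $\Pi\in\C$. If $c_0$ is viable, the answer is positive. Otherwise
Lemma~\ref{lem:two} applies.

In the other cases, membership in $\Sigma^1_1$ is
Theorem~\ref{thm:upper}. We prove hardness in two situations, and then
show that they cover all these cases.
\begin{enumerate}[(1)]
\item \emph{There are $P\notin\C$ and $Q\in\C$ with $|P|\ge2$ and
  $P\not\subseteq Q$.}

  By Lemma~\ref{lem:K}, the game $\K_\M(P,Q)$ is a positive instance
  iff $\M$ has a recurring run.
\item \emph{We have $n\ge3$, and there are $P\notin\C$ and
  $Q\in\C\setminus\{\Pi\}$ with $P\cap Q\neq\emptyset$.}

  Choose $m\in P\cap Q$, $a\notin Q$ and $b\notin\{a,m\}$. Add to
  $\K_\M(\{a,b\},Q)$ a new initial vertex, owned by $m$, with an edge
  to the former initial vertex and an edge to a new sink~$t_P$. We
  apply Lemma~\ref{lem:local}. If $\M$ has a recurring run, then $Q$ is
  the winner set of an SPE, because $m\in Q$. Otherwise $P$ is the only
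  such set, because $m\in P$ and $m\notin\{a,b\}$.
\end{enumerate}
If $\Pi\notin\C$, then (1) applies with $P=\Pi$ and any $Q\in\C$. It
remains to treat $\Pi\in\C$ and $n\ge3$. As $\C$ is not in the list of
the theorem, there are $Q\in\C\setminus\{\Pi\}$ and a nonempty
$P\notin\C$. If $P$ can be chosen with $|P|\ge2$, then (1) applies when
$P\not\subseteq Q$, and (2) applies when $P\subseteq Q$. Otherwise
$P=\{m\}$, and all two-element sets are in~$\C$. Then (2) applies, with
$Q$ replaced by a two-element set that contains~$m$.
\end{proof}

\subsection{Nash Equilibria with Two Players}

The hardness in Theorem~\ref{thm:hard} is due to subgame perfection, as
the next result shows.

\begin{thm}\label{thm:nash}
In a two-player energy game, the family of the winner sets of all Nash
equilibria is computable.
\end{thm}

The proof removes unnecessary cycles from an outcome and punishes
deviations with zero-sum strategies, in the manner
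of~\cite[Section~4]{BBDG13}. It also uses the following known result.
In a machine with two counters in $\N$, of which only one is ever
tested for zero, it is decidable whether a given state is
reachable~\cite{Rei08,Bon11}.

\begin{proof}
We use the classical description of Nash outcomes: a play $\rho$ is the
outcome of a Nash equilibrium iff it avoids $Z_i$ for each loser~$i$.
Indeed, if $\rho$ visits $Z_i$, player~$i$ can switch there to a
winning strategy. Conversely, let both players follow $\rho$, and let a
loser who leaves $\rho$ be punished as in
Proposition~\ref{prop:zerosum}. He leaves $\rho$ from a configuration
outside $Z_i$, so he still loses. We examine the possible winner sets
in turn.

The set $\{1,2\}$ occurs iff $c_0$ is viable.

The set $\emptyset$ occurs iff some history avoids $Z_1\cup Z_2$ and
ends with both players dead. Take a shortest such history. Suppose that
it visits some $(v,e)$ and later some $(v,e')$ with $e\le e'$. Removing
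the cycle between them can only lower the subsequent levels. As $Z_1$
and $Z_2$ are upward closed, this gives a shorter history of the same
kind, a contradiction. By the lemmas of Dickson and K\"onig, the
histories without such a pair form a finite tree, which we can search.

The set $\{1\}$ occurs iff some history avoids $Z_2$, keeps player~1
alive, kills player~2 on its last edge, and ends in a viable
configuration. A configuration $(v,(e_1,\bot))$ with $e_1\in\N$ is
viable iff $e_1\ge\cred'(v)$. Here $\cred'$ is given by
Proposition~\ref{prop:zerosum} for player~1, in the game where he owns
all vertices. We simulate such histories by a machine whose counters
are the two levels.
\begin{itemize}
\item At each vertex $v$ with $\cred_2(v)$ finite, it checks that
  $e_2<\cred_2(v)$.
\item It may follow an edge by adding its rewards to the counters,
  which blocks if a level would become negative.
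\item It may instead declare an edge $(v,v')$ to be the last one. It
  then checks that $e_2<-r_2(v,v')$, adds $r_1(v,v')$ to the first
  counter, and subtracts $\cred'(v')$, which must be finite. If it has
  not blocked, it enters a final state.
\end{itemize}
To check that $e_2<K$, it guesses $j$ with $0\le j<K$, subtracts $j$,
tests for zero, and adds $j$ again. Only the second counter is tested
for zero, so reachability of the final state is decidable. The set
$\{2\}$ is symmetric.
\end{proof}

\section{Conclusion and Perspectives}

We have shown that the constraint problem for SPEs in energy games is
$\Sigma^1_1$-complete, which answers the question of~\cite{BRB23}.
Truncation and compactness reduce the problem to the choice of a
deadline function. Two players suffice to make this choice as hard as
finding an infinite branch in a decidable tree. For a fixed constraint
no intermediate degree occurs, and the decidable cases are solved by
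backward induction on a finite truncation.

Two questions remain. The SPE of Theorem~\ref{thm:exist} is computable,
but it reads the exact levels, and we do not know whether every energy
game has a finite-memory SPE. For Nash equilibria, the constraint
problem is decidable with two players and undecidable in
general~\cite{BRB23}. We do not know the least number of players for
which it becomes undecidable.

\end{document}
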